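\documentclass[a4paper,UKenglish]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{tikz}

\newcommand{\support}{\mathrm{support}}
\newcommand{\Dreal}{\mathcal{D}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diag}{S^2_\Delta}
\newcommand{\dbar}{\overline{\delta}}
\newcommand{\dhat}{\widehat{\delta}}
\newcommand{\chain}[1]{\langle S \times S, #1 \rangle}
\newcommand{\up}{^{\uparrow}}

\title{How Far the Probabilistic Bisimilarity Distance Can Jump}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Probabilistic computation}
\keywords{labelled Markov chain, bisimilarity distance, perturbation, coupling}

\begin{document}
\maketitle

\begin{abstract}
The probabilistic bisimilarity distance of a labelled Markov chain can jump when the transition probabilities are perturbed. Fatmi, Kiefer, Parker and van Breugel recently characterized when this happens. In this paper, we determine the exact size of the jump. For every labelled Markov chain and every pair of states, the limit superior of the distance under vanishing perturbations is one minus the maximal probability with which a coupling policy makes the two states meet. We also give the exact value for perturbations that preserve the underlying graph, and with it a characterization of continuity in that setting. This answers both questions left open by Fatmi et al. In either setting, a single family of perturbations is worst for all pairs of states at once, and a perturbation of size $\varepsilon$ exceeds the limit superior by $O(\varepsilon)$ at most. The values and the families can be computed in polynomial time. In contrast, the problem is NP-hard if the input prescribes which new transitions may appear.
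\end{abstract}

\section{Introduction}

\emph{Probabilistic bisimilarity} \cite{LS89} identifies the states of a labelled Markov chain that behave in exactly the same way. The \emph{probabilistic bisimilarity distance} of Desharnais et al.~\cite{DGJP99} refines this yes-or-no answer to a number $\delta_\tau(s,t) \in [0,1]$, where $s$ and $t$ are states and $\tau$ is the transition probability function. It is the least probability of observing different labels that can be achieved by a \emph{policy}, that is, a rule for matching the transitions of the two states step by step \cite{CBW12}.

In applications, $\tau$ is often only an estimate. This is a problem because the distance need not be continuous in $\tau$ \cite{JMLM14}. Fatmi et al.~\cite{FKPB25} introduced \emph{robust bisimilarity} and showed that it guarantees continuity. The main theorem of their subsequent paper \cite[Theorem~17]{FKPB26} states that the distance of $s$ and $t$ is continuous at $\tau$ if and only if some policy takes $(s,t)$ to a pair of identical states with probability $1-\delta_\tau(s,t)$. That paper ends with two questions. How large can the distance become under small perturbations? And when is it continuous if the perturbations have to preserve the underlying graph?

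\begin{figure}[ht]
\centering
\begin{tikzpicture}[yscale=0.8,st/.style={draw,circle,minimum size=0.8cm,inner sep=0pt}]
\node[st,fill=blue!20] (w0) at (0,0) {$w_0$};
\node[st,fill=blue!20] (w1) at (8,0) {$w_1$};
\node[st] (p0) at (2,1.7) {$p_0$};
\node[st] (q0) at (6,1.7) {$q_0$};
\node[st] (q1) at (2,-1.7) {$q_1$};
\node[st] (p1) at (6,-1.7) {$p_1$};
\draw[->] (w0) to[bend left=30] node[above left] {$\frac12+\varepsilon$} (p0);
\draw[->] (p0) to node[right] {$1$} (w0);
\draw[->] (w0) to node[below left] {$\frac12-\varepsilon$} (q1);
\draw[->] (w1) to[bend left=30] (p1);
\draw[->] (p1) to node[left] {$1$} (w1);
\draw[->] (w1) to (q0);
\draw[->] (q0) to (p0);
\draw[->] (q0) to (w0);
\draw[->] (q1) to (p1);
\draw[->] (q1) to (w1);
\end{tikzpicture}
\caption{The running example. Colours are labels, and unmarked transitions have probability $\frac12$.}
\label{fig:example}
\end{figure}

\begin{example}\label{ex:intro}
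Let $\varepsilon=0$ in Figure~\ref{fig:example}. The bisimilarity classes are $\{p_0,p_1\}$, $\{q_0,q_1\}$ and $\{w_0,w_1\}$. A policy that only matches bisimilar states never makes $w_0$ and $w_1$ meet, so their distance is discontinuous. Since such a policy is exposed to the perturbation forever, one might expect that the distance can jump from $0$ to $1$. However, it only jumps to $\frac12$ for $\varepsilon>0$, and we shall see that no vanishing perturbation does more damage.\lipicsEnd
\end{example}

In this paper, we answer both questions, without any assumption on the chain. Let $\dbar_\tau(s,t)$ be one minus the maximal probability with which a policy takes $(s,t)$ to a pair of identical states. We prove that
\[
\limsup_{\sigma\to\tau}\delta_\sigma(s,t)=\dbar_\tau(s,t).
\]
The characterization of \cite{FKPB26} is the statement that the left-hand side equals $\delta_\tau(s,t)$ precisely when the right-hand side does. For perturbations that preserve the graph, the same formula holds with identical states replaced by \emph{universally bisimilar} states. The latter were introduced by Fatmi, Kiefer, Main and Parker \cite{FKMP26}, who study exact equivalence, rather than distances, under such perturbations. We complement the two formulas with linear error bounds and a polynomial time algorithm. We also show that their common generalization, in which some new transitions are allowed and others are not, is NP-hard.

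The difficult part is to construct perturbations that attain the bound. As in \cite{FKPB26}, we perturb the chain so as to separate bisimilar states and then take a limit of optimal policies. The perturbation used there produces some jump, but in general not the largest one. We choose ours by a dimension count. That count rests on a structural property which we prove by adapting an argument from Trahtman's solution of the road colouring problem \cite{T09}, built on the stable pairs of Culik et al.~\cite{CKK02}; see also \cite{M22}. We also average over stationary distributions, as is usual for perturbed Markov chains \cite{S68}. Viewing couplings as the actions of a decision process is standard \cite{CBW12,M20}, and strategies that make two states meet also appear in the game-theoretic study of undiscounted metrics in \cite{ZCH26}. Kiefer and Tang \cite{KT24} consider the different problem of minimizing the distance over the strategies of a decision process.

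Sections~\ref{sec:prelim} and~\ref{sec:distance} fix notation and recall the distance. Section~\ref{sec:robust} introduces the two quantities that measure the jump, and Section~\ref{sec:jump} contains the main theorem and its consequences. Section~\ref{sec:algorithm} deals with complexity and Section~\ref{sec:conclusion} concludes. Every proof that is sketched or omitted in the main text is given in full in the appendices.

\section{Preliminaries}\label{sec:prelim}

For a finite set $X$, we write $\Dreal(X)$ for the probability distributions on $X$ and $\one_x$ for the indicator function of $x\in X$. For $\mu\in\Dreal(X)$ and $f:X\to\mathbb{R}$, let $\mu\cdot f=\sum_x\mu(x)f(x)$. The \emph{couplings} of $\mu,\nu\in\Dreal(X)$ are the distributions on $X\times X$ with marginals $\mu$ and $\nu$. They form a polytope $\Omega(\mu,\nu)$.

A \emph{labelled Markov chain} $\langle S,L,\tau,\ell\rangle$ has a finite set $S$ of states, a transition probability function $\tau:S\to\Dreal(S)$ and a labelling $\ell:S\to L$. We fix such a chain. As in \cite{FKPB26}, we assume that at least two labels occur, since otherwise the distance is zero for every $\tau$. The \emph{successors} of $s$ are the elements of $\support(\tau(s))$. A \emph{closed communication class} of a Markov chain is a bottom strongly connected component of its graph. A state is \emph{recurrent} if it belongs to such a class.

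\begin{definition}
An equivalence relation $R$ on $S$ is a \emph{bisimulation} if all $(s,t)\in R$ satisfy $\ell(s)=\ell(t)$ and $\tau(s)(B)=\tau(t)(B)$ for every $R$-class $B$. The largest bisimulation, \emph{bisimilarity}, is denoted by $\sim$.
\end{definition}

The condition on the classes is equivalent to the existence of a coupling of $\tau(s)$ and $\tau(t)$ supported in $R$. The symbol $\sim$ always refers to $\tau$. We write $\sim_\sigma$ for bisimilarity with respect to another function $\sigma:S\to\Dreal(S)$. The size of a perturbation is
\[
\|\sigma-\tau\|=\max_{s\in S}\tfrac12\sum_{x\in S}|\sigma(s)(x)-\tau(s)(x)|.
\]
We call $\sigma$ \emph{consistent} if $\support(\sigma(s))\subseteq\support(\tau(s))$ for all $s$. Close to $\tau$, this means that $\sigma$ and $\tau$ have the same graph.

\begin{definition}[\cite{FKMP26}]
States $s$ and $t$ are \emph{universally bisimilar}, written $s\approx t$, if $s\sim_\sigma t$ for all consistent $\sigma$.
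\end{definition}

The relation $\approx$ is a bisimulation with respect to every consistent $\sigma$, and it can be computed in polynomial time \cite[Section~4.1]{FKMP26}.

\section{Probabilistic Bisimilarity Distance}\label{sec:distance}

Let $\diag=\{\,(s,s)\mid s\in S\,\}$ and $S^2_1=\{\,(s,t)\mid\ell(s)\neq\ell(t)\,\}$. We write $\sqsubseteq$ for the pointwise order on functions $S\times S\to[0,1]$.

\begin{definition}
The \emph{bisimilarity distance} $\delta_\tau:S\times S\to[0,1]$ is the least fixed point of $\Delta_\tau$, where
\[
\Delta_\tau(d)(s,t)=
\begin{cases}
1&\text{if }(s,t)\in S^2_1\\
\min_{\omega\in\Omega(\tau(s),\tau(t))}\omega\cdot d&\text{otherwise.}
\end{cases}
\]
\end{definition}

A \emph{policy} for $\tau$ is a function $P:S\times S\to\Dreal(S\times S)$ with $P(s,t)=\one_{(s,t)}$ for $(s,t)\in S^2_1$ and $P(s,t)\in\Omega(\tau(s),\tau(t))$ for all other pairs. The set of policies for $\tau$ is $\Pol_\tau$. For $R\subseteq S\times S$, let $\rho^P_R(s,t)$ be the probability of reaching $R$ from $(s,t)$ in the Markov chain $\chain{P}$.

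\begin{theorem}[\cite{CBW12,DGJP04}]\label{thm:known}
The function $\delta_\tau$ is a pseudometric that vanishes exactly on $\sim$. Moreover, $\delta_\tau(s,t)=\min_{P\in\Pol_\tau}\rho^P_{S^2_1}(s,t)$ for all $s,t\in S$.
\end{theorem}

In particular, if a set of pairs avoids $S^2_1$ and is closed under the transitions of some policy, then all its pairs are bisimilar.

\section{Robust Bisimilarity Distances}\label{sec:robust}

States $s$ and $t$ are \emph{robustly bisimilar}, written $s\simeq t$, if some policy takes $(s,t)$ to $\diag$ with probability one \cite{FKPB25}. We use a quantitative version of this notion.

\begin{definition}
For a bisimulation $R$, let
\[
\delta^R_\tau(s,t)=1-\max_{P\in\Pol_\tau}\rho^P_R(s,t).
\]
We write $\dbar_\tau$ for this function if $R=\diag$, and $\dhat_\tau$ if $R=\mathord{\approx}$.
\end{definition}

The following properties come from the standard theory of Markov decision processes.

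\begin{proposition}\label{prop:gfp}
Let $R$ be a bisimulation.
\begin{enumerate}[a.]
\item One policy attains the maximum in the definition of $\delta^R_\tau$ for all pairs.
\item $\delta^R_\tau$ is a pseudometric and a fixed point of $\Delta_\tau$.
\item $\delta^R_\tau$ is the greatest $d:S\times S\to[0,1]$ that vanishes on $R$ and satisfies $d\sqsubseteq\Delta_\tau(d)$.
\item $\delta^{\sim}_\tau=\delta_\tau$.
\end{enumerate}
\end{proposition}

Hence $\delta_\tau\sqsubseteq\dhat_\tau\sqsubseteq\dbar_\tau$, and $\dbar_\tau$ vanishes exactly on $\simeq$.

\begin{example}\label{ex:robust}
Let $\varepsilon=0$ in Figure~\ref{fig:example}. Every path from $(w_0,w_1)$ to $\diag$ passes through a pair consisting of some $p_i$ and some $q_j$. From there, $S^2_1$ is entered in the next step with probability $\frac12$. So no policy reaches $\diag$ with probability above $\frac12$. This value is attained by matching $p_0$ with $q_0$ and $q_1$ with $p_1$. Thus $\dbar_\tau(w_0,w_1)=\frac12$. Note that the maximizing policy matches states that are not bisimilar.\lipicsEnd
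\end{example}

\section{Size of the Jump}\label{sec:jump}

We first bound the distance near $\tau$. A \emph{polynomial family} is a family $(\tau_\varepsilon)_\varepsilon$ of transition probability functions, defined for all small enough $\varepsilon\geq0$, whose entries are polynomials in $\varepsilon$ and for which $\tau_0=\tau$. Our main theorem then shows that such families attain the upper bounds.

\begin{theorem}\label{thm:bounds}
There is a constant $N$, depending only on the chain, such that for all $\sigma:S\to\Dreal(S)$ and $s,t\in S$,
\[
\delta_\tau(s,t)-N\|\sigma-\tau\|\;\leq\;\delta_\sigma(s,t)\;\leq\;\dbar_\tau(s,t)+N\|\sigma-\tau\|.
\]
If $\sigma$ is consistent, then $\dbar_\tau$ can be replaced by $\dhat_\tau$.
\end{theorem}

The proof gives $N$ explicitly as twice an expected hitting time.

\begin{theorem}\label{thm:main}
For all $s,t\in S$,
\begin{enumerate}[a.]
\item $\displaystyle\limsup_{\sigma\to\tau}\delta_\sigma(s,t)=\dbar_\tau(s,t)$, and
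\item $\displaystyle\limsup_{\sigma\to\tau,\ \sigma\text{ consistent}}\delta_\sigma(s,t)=\dhat_\tau(s,t)$.
\end{enumerate}
Moreover, there is a polynomial family along which $\delta_{\tau_\varepsilon}$ converges to $\dbar_\tau$ on all pairs as $\varepsilon\to0$, and a polynomial family of consistent functions along which it converges to $\dhat_\tau$ on all pairs.
\end{theorem}
\begin{proof}[Proof Sketch]
By Theorem~\ref{thm:bounds}, it suffices to construct the families. We merge the states on which the target pseudometric vanishes. In the resulting chain, the target is $\dbar_\tau$, and no recurrent state has two distinct bisimilar successors.

A \emph{trap} is a closed communication class of a policy that avoids both $\diag$ and $S^2_1$. By the property just mentioned, different traps are disjoint. The function $\dbar_\tau$ has a constant value on each trap. The perturbation has to force every policy out of every trap, and it has to do so towards pairs whose average value is at least that of the trap.

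If the states of a trap lie on deterministic cycles, we add transitions to states with another label, each with its own power of $\varepsilon$. Such traps do not arise in part~b. For the other traps, we shift probability between existing successors. By linear programming duality, each trap imposes one linear inequality on the shifts. These inequalities could conflict, but disjointness provides as many free parameters as there are inequalities. Hence some shift opens one trap and satisfies all inequalities. We repeat this for the remaining traps with increasing powers of $\varepsilon$.

Finally, suppose that a limit $e$ of the perturbed distances stays below $\dbar_\tau$ somewhere. The pairs that maximize $\dbar_\tau-e$ are all bisimilar, and they include a trap. We show that the pairs through which this trap is left also maximize $\dbar_\tau-e$. They are not bisimilar, which is a contradiction.
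\end{proof}

\begin{example}
We take the chain of \cite[Figure~4]{FKPB26}. The states $u$, $v$ and $w$ are absorbing, $\tau(s)=\frac12\one_u+\frac12\one_w$ and $\tau(t)=\frac34\one_v+\frac14\one_w$. All states except $w$ have the same label. Here $\delta_\tau(s,t)=\frac14$, and the perturbation used in \cite{FKPB26} raises the distance to $\frac38$ in the limit. The worst case is $\dbar_\tau(s,t)=\frac34$. It is attained by letting only $u$ move to $w$, with probability $\varepsilon$. On the other hand, $u\approx v$ and $\dhat_\tau(s,t)=\frac14$, so consistent perturbations cause no jump.\lipicsEnd
\end{example}

Part~a of the next corollary recovers \cite[Theorem~17b]{FKPB26}. Part~b is its counterpart for a known graph.

\begin{corollary}\label{cor:continuity}
Let $s,t\in S$.
\begin{enumerate}[a.]
\item The function $\sigma\mapsto\delta_\sigma(s,t)$ is continuous at $\tau$ if and only if $\dbar_\tau(s,t)=\delta_\tau(s,t)$.
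\item Its restriction to consistent $\sigma$ is continuous at $\tau$ if and only if some policy takes $(s,t)$ to $\approx$ with probability $1-\delta_\tau(s,t)$.
\end{enumerate}
In either case, continuity implies $|\delta_\sigma(s,t)-\delta_\tau(s,t)|\leq N\|\sigma-\tau\|$ for all $\sigma$ in the domain.
\end{corollary}
\begin{proof}
Combine Theorems~\ref{thm:bounds} and~\ref{thm:main}.
\end{proof}

Without the consistency requirement, every intermediate jump occurs as well.

\begin{corollary}\label{cor:interval}
For all $s,t\in S$, the set of limits of $\delta_{\sigma_n}(s,t)$ along sequences $\sigma_n\to\tau$ is the interval $[\delta_\tau(s,t),\dbar_\tau(s,t)]$.
\end{corollary}

\section{Algorithm for Computing the Jump}\label{sec:algorithm}

In this section, probabilities are rational numbers written in binary.

\begin{theorem}\label{thm:ptime}
The functions $\dbar_\tau$ and $\dhat_\tau$, and the two families of Theorem~\ref{thm:main}, can be computed in polynomial time. In particular, continuity under consistent perturbations is decidable in polynomial time.
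\end{theorem}
\begin{proof}
Let $R$ be one of $\diag$, $\approx$ and $\sim$, each of which is computable in polynomial time. Consider the linear program with variables $d(s,t)\in[0,1]$ and $f_{st}(x),g_{st}(x)\in\mathbb{R}$ that maximizes $\sum_{s,t}d(s,t)$ subject to
\begin{align*}
d(s,t)&=0&&\text{for }(s,t)\in R,\\
d(s,t)&\leq\tau(s)\cdot f_{st}-\tau(t)\cdot g_{st}&&\text{for }(s,t)\notin S^2_1,\\
f_{st}(x)-g_{st}(y)&\leq d(x,y)&&\text{for }(s,t)\notin S^2_1\text{ and }x,y\in S.
\end{align*}
By duality for the transportation problem, $d$ extends to a feasible solution if and only if it vanishes on $R$ and $d\sqsubseteq\Delta_\tau(d)$. By Proposition~\ref{prop:gfp}, the optimal $d$ is $\delta^R_\tau$. This yields $\dbar_\tau$, $\dhat_\tau$ and $\delta_\tau$.

The construction of the families in Appendices~\ref{app:quotient}--\ref{app:perturbation} requires a quotient, the strongly connected components of a graph on pairs, one stationary distribution per trap, one dual solution per pair, and at most $|S|^2$ further linear systems. The coefficients of those systems do not depend on the solutions of the earlier ones, so all numbers have polynomial size.
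\end{proof}

Parts~a and~b of Theorem~\ref{thm:main} allow all new transitions and none, respectively. Unless $\mathrm{P}=\mathrm{NP}$, no efficiently computable formula covers all cases in between. Let $G\subseteq S\times S$ contain the transitions of $\tau$. We say that $\sigma$ \emph{respects} $G$ if all its transitions belong to $G$.

\begin{theorem}\label{thm:hard}
Given a labelled Markov chain, a set $G$ as above, states $s$ and $t$, and a rational $\theta$, it is NP-hard to decide whether
\[
\limsup_{\sigma\to\tau,\ \sigma\text{ respects }G}\delta_\sigma(s,t)\geq\theta.
\]
\end{theorem}
\begin{proof}[Proof Sketch]
We reduce from the feedback arc set problem. Each vertex becomes an absorbing state that may acquire one new transition. The probabilities of these transitions order the vertices. An arc from a faster to a slower vertex lets the two states meet with a small probability. Hence a worst perturbation corresponds to an order with the fewest such arcs.
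\end{proof}

\section{Conclusions and Future Work}\label{sec:conclusion}

We have determined how far the bisimilarity distance can jump, both under arbitrary perturbations and under those that preserve the graph. In both cases the answer is a pseudometric that is given by one linear program.

Some questions remain. For a prescribed set of allowed transitions, we know that the size of the jump is NP-hard to compute, but we do not know the complexity of deciding whether there is a jump at all. Corollary~\ref{cor:interval} describes the limits for one pair of states, and it would be interesting to describe the joint limits for all pairs. Finally, we have not implemented the algorithm.

\begin{thebibliography}{99}
\bibitem{BK08} C.~Baier and J.-P.~Katoen. \emph{Principles of Model Checking}. MIT Press, 2008.
\bibitem{CBW12} D.~Chen, F.~van Breugel, and J.~Worrell. On the complexity of computing probabilistic bisimilarity. In \emph{FoSSaCS}, 2012.
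\bibitem{CKK02} K.~Culik, J.~Karhum\"aki, and J.~Kari. A note on synchronized automata and road coloring problem. \emph{Int. J. Found. Comput. Sci.}, 13(3), 2002.
\bibitem{DGJP99} J.~Desharnais, V.~Gupta, R.~Jagadeesan, and P.~Panangaden. Metrics for labeled Markov systems. In \emph{CONCUR}, 1999.
\bibitem{DGJP04} J.~Desharnais, V.~Gupta, R.~Jagadeesan, and P.~Panangaden. Metrics for labelled Markov processes. \emph{Theor. Comput. Sci.}, 318(3), 2004.
\bibitem{FKMP26} S.~Z.~Fatmi, S.~Kiefer, J.~C.~A.~Main, and D.~Parker. Perturbation equivalence in labelled Markov chains. arXiv:2609.13401, 2026.
\bibitem{FKPB25} S.~Z.~Fatmi, S.~Kiefer, D.~Parker, and F.~van Breugel. Robust probabilistic bisimilarity for labelled Markov chains. In \emph{CAV}, 2025. arXiv:2505.15290.
\bibitem{FKPB26} S.~Z.~Fatmi, S.~Kiefer, D.~Parker, and F.~van Breugel. On the continuity of the probabilistic bisimilarity distance. In \emph{CONCUR}, 2026. Numbering as in arXiv:2606.27209.
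\bibitem{JMLM14} M.~Jaeger, H.~Mao, K.~G.~Larsen, and R.~Mardare. Continuity properties of distances for Markov processes. In \emph{QEST}, 2014.
\bibitem{K72} R.~M.~Karp. Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}, 1972.
\bibitem{KT24} S.~Kiefer and Q.~Tang. Minimising the probabilistic bisimilarity distance. In \emph{CONCUR}, 2024.
\bibitem{LS89} K.~G.~Larsen and A.~Skou. Bisimulation through probabilistic testing. In \emph{POPL}, 1989.
\bibitem{M22} S.~MacDonald. The road problem and homomorphisms of directed graphs. arXiv:2201.12942, 2022.
\bibitem{M20} V.~Moulos. Bicausal optimal transport for Markov chains via dynamic programming. arXiv:2010.06831, 2020.
\bibitem{S68} P.~J.~Schweitzer. Perturbation theory and finite Markov chains. \emph{J. Appl. Probab.}, 5(2), 1968.
\bibitem{T09} A.~N.~Trahtman. The road coloring problem. \emph{Israel J. Math.}, 172, 2009. Numbering as in arXiv:0709.0099.
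\bibitem{ZCH26} M.~Zurek, Y.~Chen, and J.~P.~Hanna. Game-theoretic foundations for undiscounted bisimulation metrics. arXiv:2610.38313, 2026.
\end{thebibliography}

\appendix

\section{Fixed Points}\label{app:fixed}

The function $\Delta_\tau$ is monotone and nonexpansive in the maximum norm. Hence $\delta_\tau$ is the limit of the iterates of $\Delta_\tau$ on the zero function. Also, $\Delta_\tau$ maps pseudometrics to pseudometrics, since it takes the maximum of the discrete metric on labels and a Kantorovich pseudometric.

A policy $P\in\Pol_\tau$ is \emph{greedy} for $d$ if, for every pair $z\notin S^2_1$, the coupling $P(z)$ is a vertex of its polytope and $P(z)\cdot d=\Delta_\tau(d)(z)$. Greedy policies exist for every $d$. If $d$ is a fixed point of $\Delta_\tau$, then
\begin{equation}\label{eq:sub}
d(z)\leq P(z)\cdot d\qquad\text{for all }P\in\Pol_\tau\text{ and }z\in S\times S,
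\end{equation}
with equality if $P$ is greedy for $d$.

\begin{proposition}\label{prop:lip}
For all $d:S\times S\to[0,1]$ and all pairs $z$, we have $|\Delta_\sigma(d)(z)-\Delta_\tau(d)(z)|\leq2\|\sigma-\tau\|$.
\end{proposition}
\begin{proof}
Let $z=(s,t)\notin S^2_1$, and let $(X,Y)$ be distributed according to a coupling of $\tau(s)$ and $\tau(t)$. There are random states $X'$ and $Y'$ with distributions $\sigma(s)$ and $\sigma(t)$ such that each of the events $X'\neq X$ and $Y'\neq Y$ has probability at most $\|\sigma-\tau\|$. So the expectations of $d(X,Y)$ and $d(X',Y')$ differ by at most $2\|\sigma-\tau\|$. The claim follows by symmetry in $\sigma$ and $\tau$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gfp}]
Let $d_0$ be $0$ on $R$ and $1$ elsewhere, and let $d_{n+1}=\Delta_\tau(d_n)$. Since $R$ is a bisimulation, every $d_n$ is a pseudometric that vanishes on $R$. In particular $d_1\sqsubseteq d_0$, so the sequence decreases to a pseudometric $d_\infty$, which is a fixed point. If $d$ vanishes on $R$ and $d\sqsubseteq\Delta_\tau(d)$, then $d\sqsubseteq d_n$ for all $n$ by induction.

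Consider the finite Markov decision process on $S\times S$ in which $S^2_1$ is absorbing and the actions at any other pair are the vertices of its coupling polytope. Policies correspond to its memoryless randomized strategies, and $(1-d_n)_n$ is value iteration for reaching $R$. Value iteration converges to the maximal reachability probabilities, and one memoryless strategy attains all of them \cite[Section~10.6.1]{BK08}. Thus $d_\infty=\delta^R_\tau$, which proves a, b and c.

For d, observe that every closed communication class of a policy meets $\mathord{\sim}\cup S^2_1$, by Theorem~\ref{thm:known}. Hence $\rho^P_\sim+\rho^P_{S^2_1}\geq1$ for all $P$, which gives $\delta^\sim_\tau\sqsubseteq\delta_\tau$. The converse holds because $\delta_\tau$ is the least fixed point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
Let $\varepsilon=\|\sigma-\tau\|$. Suppose that a policy $P$ reaches a set $Z$ with probability one from every pair, and that a function $h$ satisfies
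\begin{equation}\label{eq:drift}
h(z)\leq0\ \text{ for }z\in Z,\qquad h(z)\leq P(z)\cdot h+2\varepsilon\ \text{ for }z\notin Z.
\end{equation}
Iterating \eqref{eq:drift} shows that $h(z)$ is at most $2\varepsilon$ times the expected number of steps from $z$ to $Z$ in $\chain{P}$. We apply this twice.

For the upper bounds, let $R=\diag$, or let $R=\mathord{\approx}$ if $\sigma$ is consistent. In both cases $\delta_\sigma$ vanishes on $R$. Let $d=\delta^R_\tau$, let $P$ be as in Proposition~\ref{prop:gfp}a, and let $Z=R\cup\{\,z\mid d(z)=1\,\}$, a superset of $S^2_1$. Every pair outside $Z$ can reach $R$, so $Z$ is reached with probability one. For $z\notin Z$ we have $d(z)=P(z)\cdot d$, and Proposition~\ref{prop:lip} gives
\[
\delta_\sigma(z)\leq\Delta_\tau(\delta_\sigma)(z)+2\varepsilon\leq P(z)\cdot\delta_\sigma+2\varepsilon.
\]
So $h=\delta_\sigma-d$ satisfies \eqref{eq:drift}.

For the lower bound, let $P\in\Pol_\tau$ be greedy for $\delta_\sigma$ and let $Z=\mathord{\sim}\cup S^2_1$. As observed in the previous proof, $Z$ is reached with probability one. For $z\notin Z$ we have $P(z)\cdot\delta_\sigma=\Delta_\tau(\delta_\sigma)(z)\leq\delta_\sigma(z)+2\varepsilon$. Together with \eqref{eq:sub} for $\delta_\tau$, this shows that $h=\delta_\tau-\delta_\sigma$ satisfies \eqref{eq:drift}.

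The polytopes have finitely many vertices, so only finitely many policies occur as $\sigma$ varies. Let $N$ be twice the largest of the corresponding expected hitting times.
\end{proof}

\section{Quotients}\label{app:quotient}

We call a labelled Markov chain \emph{reduced} if no two distinct states are robustly bisimilar.

Let $R$ be $\diag$ or $\approx$, and let $E$ be the set of pairs on which $\delta^R_\tau$ vanishes. By Proposition~\ref{prop:gfp}b, $E$ is a bisimulation, and it contains $R$. Let $[s]$ be the $E$-class of $s$. The \emph{quotient} has the set $S'$ of $E$-classes as states, the inherited labels, and $\tau'([s])([x])=\tau(s)([x])$.

We say that $\sigma:S\to\Dreal(S)$ \emph{lifts} $\sigma':S'\to\Dreal(S')$ if $\sigma(s)([x])=\sigma'([s])([x])$ for all $s,x\in S$. For a function $g$ on $S'\times S'$, let $g\up(s,t)=g([s],[t])$.

\begin{proposition}\label{prop:quotient}
\begin{enumerate}[a.]
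\item If $\sigma$ lifts $\sigma'$, then $\delta_\sigma=(\delta_{\sigma'})\up$.
\item $\delta^R_\tau=(\dbar_{\tau'})\up$, and the quotient is reduced.
\item Every polynomial family for $\tau'$ lifts to a polynomial family for $\tau$. If the former is consistent, then so is the latter.
\item If $R=\mathord{\approx}$, then the quotient has no two distinct bisimilar states from each of which there is only one infinite path.
\end{enumerate}
\end{proposition}
\begin{proof}
a. Each coupling of $\sigma(s)$ and $\sigma(t)$ projects to a coupling of $\sigma'([s])$ and $\sigma'([t])$. Conversely, each coupling $\omega'$ of the latter is the projection of
\[
\omega(x,y)=\omega'([x],[y])\,\frac{\sigma(s)(x)}{\sigma(s)([x])}\,\frac{\sigma(t)(y)}{\sigma(t)([y])},
\]
where $0/0=0$. Hence $\Delta_\sigma(g\up)=\Delta_{\sigma'}(g)\up$ for all $g$. Now iterate from the zero function.

b. As $\delta^R_\tau$ is a pseudometric, it equals $g\up$ for some $g$ that vanishes exactly on the diagonal of $S'$. Since $\tau$ lifts $\tau'$, the identity in a shows that $g$ is a fixed point of $\Delta_{\tau'}$. So $g\sqsubseteq\dbar_{\tau'}$ by Proposition~\ref{prop:gfp}c. Likewise, $(\dbar_{\tau'})\up$ is a fixed point of $\Delta_\tau$ that vanishes on $R$, so $(\dbar_{\tau'})\up\sqsubseteq g\up$. Thus $\dbar_{\tau'}=g$.

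c. Put $\tau_\varepsilon(s)(x)=\tau'_\varepsilon([s])([x])\,\lambda_s(x)$, where $\lambda_s(x)=\tau(s)(x)/\tau(s)([x])$ if $\tau(s)([x])>0$, and $\lambda_s(x)=1/|[x]|$ otherwise.

d. Let $[s]$ and $[t]$ be bisimilar, each with only one infinite path. These two paths carry the same sequence of labels. Every path of the original chain from $s$ or $t$ projects to one of them, and so does every path of a consistent $\sigma$. Hence no policy for $\sigma$ takes $(s,t)$ to $S^2_1$, and $s\sim_\sigma t$ by Theorem~\ref{thm:known}. Therefore $s\approx t$ and $[s]=[t]$.
\end{proof}

\section{Traps}\label{app:traps}

Throughout this appendix, the chain is reduced. Fix a policy $P^*$ such that, for $s\sim t$,
\[
P^*(s,t)(x,y)=
\begin{cases}
\tau(s)(x)\,\tau(t)(y)/\tau(s)(B)&\text{if $x$ and $y$ lie in one $\sim$-class $B$ with $\tau(s)(B)>0$}\\
0&\text{otherwise.}
\end{cases}
\]
Thus $P^*$ moves from a bisimilar pair to all bisimilar pairs of successors, and to no others. The proof of the next proposition adapts the clique argument of \cite[Lemmas~2 and~3]{T09}.

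\begin{proposition}\label{prop:successor}
Distinct successors of a recurrent state are not bisimilar.
\end{proposition}
\begin{proof}
Let $K$ be a closed communication class of $\langle S,\tau\rangle$. A \emph{deadlock} is a bisimilar pair that cannot reach $\diag$ in $\chain{P^*}$. Being a deadlock is symmetric, and the successors of a deadlock in $\chain{P^*}$ are deadlocks. A \emph{clique} is a nonempty subset of $K$ in which any two distinct states form a deadlock. Let $r$ be the largest size of a clique, and call the cliques of size $r$ \emph{full}.

Let $\{s_1,\dots,s_r\}$ be a full clique and let $x_1$ be a successor of $s_1$. Since $s_i\sim s_1$, each $s_i$ has a successor $x_i\sim x_1$. For any such choice, $(x_i,x_j)$ is a deadlock whenever $i\neq j$. In particular $x_i\neq x_j$, and $\{x_1,\dots,x_r\}$ is again a full clique. As $K$ is strongly connected, every state of $K$ therefore belongs to a full clique.

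Call bisimilar states $x,x'\in K$ \emph{twins} if there are $x_2,\dots,x_r$ such that $\{x,x_2,\dots,x_r\}$ and $\{x',x_2,\dots,x_r\}$ are both full cliques. Twins do not form a deadlock, because otherwise the union of these cliques would be a clique of size $r+1$. Moreover, if $P^*$ moves from the twins $(x,x')$ to $(y,y')$, then $y$ and $y'$ are twins. To see this, choose a successor $y_i\sim y$ of each $x_i$ and apply the previous paragraph to both cliques.

So every pair that is reachable from a pair of twins can reach $\diag$. As the chain $\chain{P^*}$ is finite, twins reach $\diag$ with probability one. They are thus robustly bisimilar, and hence equal.

Finally, let $x\sim x'$ be successors of $s\in K$. Take a full clique $\{s,s_2,\dots,s_r\}$ and a successor $x_i\sim x$ of each $s_i$. These states show that $x$ and $x'$ are twins. Hence $x=x'$.
\end{proof}

For a recurrent state $s$ and a $\sim$-class $B$ with $\tau(s)(B)>0$, we write $sB$ for the unique successor of $s$ in $B$. If $s\sim t$ are both recurrent, then $\tau(s)$ and $\tau(t)$ have exactly one coupling supported in $\sim$, namely
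\begin{equation}\label{eq:unique}
P^*(s,t)=\sum_{B:\,\tau(s)(B)>0}\tau(s)(B)\,\one_{(sB,tB)}.
\end{equation}

\begin{definition}
A \emph{trap} is a closed communication class of $\chain{P^*}$ that avoids $\diag\cup S^2_1$. For a trap $C$, we denote its two projections to $S$ by $K_1(C)$ and $K_2(C)$, and the stationary distribution of $P^*$ on $C$ by $\pi_C$.
\end{definition}

Different traps are disjoint. Since $P^*$ is irreducible on $C$, the distribution $\pi_C$ is unique and positive on all of $C$.

\begin{proposition}\label{prop:trap}
Let $P\in\Pol_\tau$, and let $C$ be a closed communication class of $\chain{P}$ that avoids $\diag\cup S^2_1$.
\begin{enumerate}[a.]
\item $C\subseteq\mathord{\sim}$, and both projections of $C$ are closed communication classes of $\langle S,\tau\rangle$.
\item $P$ agrees with $P^*$ on $C$. In particular, $C$ is a trap.
\item $\dbar_\tau$ has a constant value $c_C$ on $C$.
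\end{enumerate}
\end{proposition}
\begin{proof}
Theorem~\ref{thm:known} gives $C\subseteq\mathord{\sim}$. The projections are closed under successors because $P$ selects couplings, and they are strongly connected because $C$ is. This proves a, and b follows from \eqref{eq:unique}. If $z$ maximizes $\dbar_\tau$ on $C$, then so does every successor of $z$, by \eqref{eq:sub}. This proves c.
\end{proof}

A recurrent state is \emph{branching} if it has at least two successors. By Proposition~\ref{prop:successor}, bisimilar recurrent states have equally many successors. Hence $K_1(C)$ contains a branching state if and only if $K_2(C)$ does. In that case we call the trap $C$ \emph{branching}, and otherwise \emph{cyclic}. No state occurs in traps of both kinds.

\section{Worst-Case Perturbations}\label{app:perturbation}

Up to and including Lemma~\ref{lem:limit}, the chain is reduced. Let $V$ be the set of branching states that occur in traps. For each $\sim$-class $A$ that meets $V$, fix two distinct $\sim$-classes $A^+$ and $A^-$ to which the states of $A$ move with positive probability. For $s\in A\cap V$, let $s^+=sA^+$ and $s^-=sA^-$.

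A \emph{shift} is a function $k:S\to\mathbb{R}$ that vanishes outside $V$. We define
\[
\tau^k(s)=\tau(s)+k(s)\,(\one_{s^+}-\one_{s^-})\quad\text{for }s\in V,
\]
and $\tau^k(s)=\tau(s)$ for $s\notin V$. If $k$ is small enough, then $\tau^k$ is a consistent transition probability function. For $z=(s,t)$, let $\partial k(z)=k(s)-k(t)$.

\begin{proposition}\label{prop:exit}
Let $C$ be a branching trap and $z=(s,t)\in C$. There is a number $a(z)$, which is zero if $K_1(C)\neq K_2(C)$, such that the following holds for every small enough shift $k$ and every $\omega\in\Omega(\tau^k(s),\tau^k(t))$.
\begin{enumerate}[a.]
\item The pairs in $\support(\omega)\setminus C$ are not bisimilar, and their total mass is at least $|\partial k(z)|$.
\item $\omega\cdot\dbar_\tau\geq c_C+a(z)\,\partial k(z)$.
\end{enumerate}
\end{proposition}
\begin{proof}
If $s$ is not branching, then neither is $t$. In that case $\partial k(z)=0$ and $\omega=P^*(z)$, and we take $a(z)=0$. Now let $s,t\in V$, and let $A$ be their $\sim$-class.

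a. Every pair in $\support(\omega)$ has the form $(sB,tB')$. It lies in $C$ if $B=B'$, and it is not bisimilar otherwise. The two marginals of $\omega$ differ by $|\partial k(z)|$ on $A^+$. So at least this much mass lies on pairs with exactly one component in $A^+$.

b. If $K_1(C)\neq K_2(C)$, then these are disjoint closed sets, so no policy reaches $\diag$ from $K_1(C)\times K_2(C)$. Hence $\omega\cdot\dbar_\tau=1=c_C$, and we take $a(z)=0$.

Otherwise, note that $P^*(z)\cdot\dbar_\tau=c_C=\Delta_\tau(\dbar_\tau)(z)$. So $P^*(z)$ is an optimal solution of the transportation problem with costs $\dbar_\tau$. By duality and complementary slackness, there are $f,g:S\to\mathbb{R}$ with $f(x)-g(y)\leq\dbar_\tau(x,y)$ for all $x,y$, and
\[
f(sB)-g(tB)=c_C\qquad\text{whenever }\tau(s)(B)>0.
\]
In particular, $f(s^+)-f(s^-)=g(t^+)-g(t^-)$. Let $a(z)$ be this number. Then
\[
\omega\cdot\dbar_\tau\geq\tau^k(s)\cdot f-\tau^k(t)\cdot g=c_C+a(z)\,k(s)-a(z)\,k(t).\qedhere
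\]
\end{proof}

For a branching trap $C$, define a linear function on shifts by
\[
L_C(k)=\sum_{z\in C}\pi_C(z)\,a(z)\,\partial k(z).
\]
We say that $k$ \emph{opens} $C$ if $\partial k(z)\neq0$ for some $z\in C$. The next proposition is the dimension count.

\begin{proposition}\label{prop:count}
For every nonempty set $\mathcal{U}$ of branching traps, there is a shift $k$ that opens some trap in $\mathcal{U}$ and satisfies $L_C(k)\geq0$ for all $C\in\mathcal{U}$.
\end{proposition}
\begin{proof}
We distinguish two cases.
\begin{itemize}
\item Suppose that $K_1(C)\neq K_2(C)$ for all $C\in\mathcal{U}$. Then all $L_C$ are zero. Pick $C\in\mathcal{U}$ and a branching state $s\in K_1(C)$. The shift $\one_s$ opens $C$.
\item Otherwise, there is a $K$ for which the set $\{C_1,\dots,C_p\}$ of traps $C\in\mathcal{U}$ with $K_1(C)=K_2(C)=K$ is nonempty. Fix a branching state $s\in K$. Each $C_i$ contains a pair $(s,t_i)$. The states $t_i$ belong to $V\cap K$ and differ from $s$. They are pairwise distinct because traps are disjoint.

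Let $\Lambda$ be the $p\times p$ matrix with $\Lambda_{ij}=L_{C_i}(\one_{t_j})$. There is a vector $x\neq0$ with $\Lambda x\geq0$. Indeed, if $\Lambda$ is singular we take $x$ in its kernel, and otherwise we solve $\Lambda x=(1,\dots,1)^{\top}$.

Let $k=\sum_jx_j\one_{t_j}$. Then $L_{C_i}(k)\geq0$ for all $i$. Since $\partial k(s,t_i)=-x_i$, the shift $k$ opens some $C_i$. For any other $C\in\mathcal{U}$, either $a$ vanishes on $C$ or no state of $C$ lies in $K$. So $L_C(k)=0$.\qedhere
\end{itemize}
\end{proof}

We now define the family. Let $\mathcal{U}_1$ be the set of all branching traps. As long as $\mathcal{U}_i$ is nonempty, let $k_i$ be the shift that Proposition~\ref{prop:count} provides for $\mathcal{U}_i$, and let $\mathcal{U}_{i+1}$ consist of the traps in $\mathcal{U}_i$ that $k_i$ does not open. This stops after at most $|S|^2$ rounds. Put $k_\varepsilon=\sum_i\varepsilon^ik_i$. Every branching trap $C$ has a \emph{level} $i$, for which $C\in\mathcal{U}_i\setminus\mathcal{U}_{i+1}$. It satisfies
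\begin{equation}\label{eq:level}
\partial k_\varepsilon=\varepsilon^i\,\partial k_i+O(\varepsilon^{i+1})\text{ on }C,\qquad k_i\text{ opens }C,\qquad L_C(k_i)\geq0.
\end{equation}

Fix a bijection $\mathrm{index}:S\to\{1,\dots,|S|\}$. If $s$ occurs in a cyclic trap, let $s'$ be its only successor, choose a state $w_s$ with $\ell(w_s)\neq\ell(s')$, and put
\[
\tau_\varepsilon(s)=(1-\varepsilon^{\mathrm{index}(s)})\,\one_{s'}+\varepsilon^{\mathrm{index}(s)}\,\one_{w_s}.
\]
For all other states, put $\tau_\varepsilon(s)=\tau^{k_\varepsilon}(s)$. This is a polynomial family. It is consistent if there are no cyclic traps.

\begin{lemma}\label{lem:limit}
For this family, $\lim_{\varepsilon\to0}\delta_{\tau_\varepsilon}=\dbar_\tau$.
\end{lemma}
\begin{proof}
Write $d=\dbar_\tau$. Let $(\varepsilon_n)_n$ be a positive sequence converging to $0$ such that $\delta_n=\delta_{\tau_{\varepsilon_n}}$ converges to some $e$. By compactness, it suffices to show that $e=d$. Theorem~\ref{thm:bounds} gives $e\sqsubseteq d$. Suppose, for a contradiction, that $m=\max_z(d(z)-e(z))$ is positive. Let $M$ be the set of pairs that attain this maximum.

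\emph{The set $M$ contains a trap.} Let $P_n\in\Pol_{\tau_{\varepsilon_n}}$ be greedy for $\delta_n$, so that $P_n(z)\cdot\delta_n=\delta_n(z)$ for all $z$. After passing to a subsequence, $P_n$ converges to some $P\in\Pol_\tau$, and $P(z)\cdot e=e(z)$ for all $z$. By \eqref{eq:sub},
\[
(d-e)(z)\leq P(z)\cdot(d-e)\qquad\text{for all }z.
\]
Hence $M$ is closed under the transitions of $P$. Since $d$ and $e$ agree on $\diag\cup S^2_1$, the set $M$ avoids these pairs. By Theorem~\ref{thm:known},
\begin{equation}\label{eq:Mbisim}
M\subseteq\mathord{\sim}.
\end{equation}
Let $C\subseteq M$ be a closed communication class of $\chain{P}$. By Proposition~\ref{prop:trap}, $C$ is a trap and $P$ agrees with $P^*$ on it. Let $c=c_C$. On $C$ we have $d=c$ and $e=c-m$.

\emph{The flow out of $C$.} Consider the Markov chain on $C$ that is obtained from $P_n$ by turning every transition that leaves $C$ into a self-loop. Let $\pi_n$ be a stationary distribution of this chain. Every limit point of $(\pi_n)_n$ is stationary for $P^*$ on $C$, so $\pi_n\to\pi_C$. By stationarity, every $h:S\times S\to\mathbb{R}$ satisfies
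\begin{equation}\label{eq:flow}
\sum_{z\in C}\pi_n(z)\bigl(P_n(z)\cdot h-h(z)\bigr)=\sum_{z\in C}\sum_{y\notin C}\pi_n(z)\,P_n(z)(y)\,\bigl(h(y)-h(z)\bigr).
\end{equation}
Let $Q_n=\sum_{z\in C}\sum_{y\notin C}\pi_n(z)P_n(z)(y)$. If $Q_n>0$, define a distribution $\nu_n$ on the complement of $C$ by
\[
\nu_n(y)=\frac1{Q_n}\sum_{z\in C}\pi_n(z)\,P_n(z)(y).
\]
We claim that $Q_n>0$ for all large $n$, and that every limit point $\nu$ of $(\nu_n)_n$ satisfies
\begin{equation}\label{eq:claim}
\nu(\mathord{\sim})=0\qquad\text{and}\qquad\nu\cdot d\geq c.
\end{equation}
We distinguish two cases.
\begin{itemize}
\item Let $C$ be cyclic and $z=(s,t)\in C$. Since $s\neq t$, the two indices differ. Assume that $\mathrm{index}(s)<\mathrm{index}(t)$, the other case being symmetric. Let $\kappa=\varepsilon_n^{\mathrm{index}(s)}$. Then $s$ moves to $w_s$ with probability $\kappa$, and $t$ moves to $w_t$ with probability at most $\varepsilon_n\kappa$. So $P_n(z)$ puts mass at most $(1+\varepsilon_n)\kappa$ outside the pair $(s',t')\in C$, and mass at least $(1-\varepsilon_n)\kappa$ on $(w_s,t')$. The latter pair lies in $S^2_1$, because $\ell(t')=\ell(s')$.

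As this applies to every $z\in C$, we obtain $Q_n>0$ and $\nu_n(S^2_1)\geq(1-\varepsilon_n)/(1+\varepsilon_n)$. Thus $\nu(S^2_1)=1$, which implies \eqref{eq:claim}.

\item Let $C$ be branching, of level $i$. By Proposition~\ref{prop:exit}a and \eqref{eq:level}, we have
\[
Q_n\geq\sum_{z\in C}\pi_n(z)\,|\partial k_{\varepsilon_n}(z)|=\varepsilon_n^i\,(\gamma+o(1)),\quad\text{where }\gamma=\sum_{z\in C}\pi_C(z)\,|\partial k_i(z)|>0.
\]
So $Q_n>0$ for large $n$, and $\nu_n(\mathord{\sim})=0$ by Proposition~\ref{prop:exit}a. Furthermore,
\begin{align*}
Q_n\,(\nu_n\cdot d-c)
&=\sum_{z\in C}\pi_n(z)\bigl(P_n(z)\cdot d-c\bigr)&&\text{[\eqref{eq:flow} with $h=d$]}\\
&\geq\sum_{z\in C}\pi_n(z)\,a(z)\,\partial k_{\varepsilon_n}(z)&&\text{[Proposition~\ref{prop:exit}b]}\\
&=\varepsilon_n^i\,\bigl(L_C(k_i)+o(1)\bigr)&&\text{[\eqref{eq:level} and $\pi_n\to\pi_C$]}
\end{align*}
Since $L_C(k_i)\geq0$ and $\varepsilon_n^i/Q_n$ is bounded, $\liminf_n\nu_n\cdot d\geq c$. This proves \eqref{eq:claim}.
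\end{itemize}

\emph{The contradiction.} Pass to a subsequence along which $\nu_n\to\nu$. For $h=\delta_n$, the left-hand side of \eqref{eq:flow} is zero. Dividing by $Q_n$, we find that $\nu_n\cdot\delta_n$ is a convex combination of the values of $\delta_n$ on $C$. All these values converge to $c-m$, so $\nu\cdot e=c-m$. With \eqref{eq:claim}, this gives $\nu\cdot(d-e)\geq m$. Hence $\nu$ is supported in $M$. By \eqref{eq:Mbisim}, $\nu(\mathord{\sim})=1$, which contradicts \eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The chain is now arbitrary. Theorem~\ref{thm:bounds} bounds both limits superior from above, so it remains to find the families. Let $R=\diag$ for part~a and $R=\mathord{\approx}$ for part~b, and form the quotient of Appendix~\ref{app:quotient}. It is reduced by Proposition~\ref{prop:quotient}b. Lemma~\ref{lem:limit} provides a polynomial family $(\tau'_\varepsilon)_\varepsilon$ with $\delta_{\tau'_\varepsilon}\to\dbar_{\tau'}$. If $R=\mathord{\approx}$, then the quotient has no cyclic traps by Proposition~\ref{prop:quotient}d, so this family is consistent.

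Let $(\tau_\varepsilon)_\varepsilon$ be the lift given by Proposition~\ref{prop:quotient}c. By parts~a and~b of that proposition,
\[
\delta_{\tau_\varepsilon}=(\delta_{\tau'_\varepsilon})\up\longrightarrow(\dbar_{\tau'})\up=\delta^R_\tau.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:interval}]
Every limit lies in the interval by Theorem~\ref{thm:bounds}, and the right endpoint is a limit by Theorem~\ref{thm:main}. Let $\delta_\tau(s,t)\leq x<\dbar_\tau(s,t)$ and $\varepsilon>0$. Let $O$ be the convex set of all $\sigma$ with $\|\sigma-\tau\|<\varepsilon$ whose entries are all positive. It suffices to find $\sigma\in O$ with $\delta_\sigma(s,t)=x$.

For $\sigma\in O$, any two $\sigma$-bisimilar states have a coupling that is supported in $\sim_\sigma$ and gives positive mass to $\diag$. Hence $\dbar_\sigma$ vanishes on $\sim_\sigma$, and $\dbar_\sigma=\delta_\sigma$ by Proposition~\ref{prop:gfp}c and~d. By Theorem~\ref{thm:bounds}, applied at $\sigma$, the distance is continuous on $O$.

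Let $u$ be the uniform distribution on $S$, and let $\sigma(y)=(1-\theta)\tau(y)+\theta u$ for all $y\in S$, with $\theta>0$ so small that $\sigma\in O$. Coupling $u$ with itself on the diagonal shows that $\Delta_\sigma(\delta_\tau)\sqsubseteq\delta_\tau$. Hence $\delta_\sigma(s,t)\leq\delta_\tau(s,t)\leq x$.

On the other hand, Theorem~\ref{thm:main} gives a $\sigma'$ with $\|\sigma'-\tau\|<\varepsilon$ and $\delta_{\sigma'}(s,t)>x$. By the lower bound of Theorem~\ref{thm:bounds}, applied at $\sigma'$, the distance also exceeds $x$ at points of $O$ close to $\sigma'$. The intermediate value theorem completes the proof.
\end{proof}

\section{Hardness}\label{app:hardness}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $H$ be the set of arcs of a directed graph on $\{1,\dots,n\}$ without loops, where $n\geq2$. Let $F$ be the minimum, over all linear orders of the vertices, of the number of arcs $(i,j)$ with $i$ before $j$. This is the size of a smallest feedback arc set, so it is NP-hard to decide whether $F\leq b$ for a given integer $b$ \cite{K72}.

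Let $\eta=n^{-4}$. The chain has white states $s$, $t$, $v_1,\dots,v_n$, $x_1,\dots,x_n$ and a blue state $w$. For each $i<j$, it also has two states $p_{ij}$ and $q_{ij}$, which share a label that is used nowhere else. The transitions are as follows.
\begin{itemize}
\item The states $v_i$ and $w$ are absorbing.
\item The state $x_i$ moves to $v_j$ with probability $\eta$ for each $(i,j)\in H$, and to $w$ with the remaining probability.
\item The state $p_{ij}$ moves to $v_i$, and $q_{ij}$ moves to $v_j$.
\item The state $s$ moves uniformly to the states $p_{ij}$, and $t$ moves uniformly to the states $q_{ij}$.
\end{itemize}
The set $G$ consists of these transitions and the pairs $(v_i,x_i)$.

For $\sigma$ respecting $G$, write $u=1-\delta_\sigma$, $r_i=\sigma(v_i)(x_i)$ and $U(\sigma)=\sum_{i<j}u(v_i,v_j)$. We have $\delta_\sigma(p_{ij},q_{ij})=\delta_\sigma(v_i,v_j)$, and therefore $\Delta_\tau(\delta_\sigma)(s,t)=1-U(\sigma)/\binom n2$. By Proposition~\ref{prop:lip}, this differs from $\delta_\sigma(s,t)$ by at most $2\|\sigma-\tau\|$. We show that
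\begin{equation}\label{eq:fas}
\eta F\;\leq\;\liminf_{\sigma\to\tau,\ \sigma\text{ respects }G}U(\sigma)\;\leq\;\eta\,(F+\tfrac12).
\end{equation}
Then $F\leq b$ if and only if the limit superior of $\delta_\sigma(s,t)$ is at least $1-\eta(b+\frac12)/\binom n2$, which proves the theorem.

For the first inequality, let $\varepsilon=\|\sigma-\tau\|<\eta$, and let $(i,j)\in H$ with $r_i\geq r_j$. Matching the common successor $v_j$ gives $u(x_i,v_j)\geq\eta-\varepsilon$. Matching the common successor $w$ gives $u(x_i,x_j)\geq1-n\eta-\varepsilon\geq\eta-\varepsilon$. If $r_i=0$, then $u(v_i,v_j)=1$. Otherwise, the inequality
\[
u(v_i,v_j)\geq(1-r_i)\,u(v_i,v_j)+r_j\,u(x_i,x_j)+(r_i-r_j)\,u(x_i,v_j),
\]
which comes from a coupling, gives $u(v_i,v_j)\geq\eta-\varepsilon$. Order the vertices by nonincreasing $r_i$. At least $F$ arcs point forward, and they join different pairs of vertices. Hence $U(\sigma)\geq F(\eta-\varepsilon)$.

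For the second inequality, note that $U$ does not depend on the numbering of the vertices. So we may assume that $1,\dots,n$ is an optimal order. Put $r_i=\varepsilon^i$ and leave the transitions of all states other than the $v_i$ unchanged. Let $i<j$, and let $y\leq r_j$ be the mass of $(x_i,x_j)$ in an optimal coupling for $(v_i,v_j)$. The masses of $(v_i,v_j)$, $(x_i,v_j)$ and $(v_i,x_j)$ are then $1-r_i-r_j+y$, $r_i-y$ and $r_j-y$. Hence
\[
(r_i+r_j-y)\,u(v_i,v_j)\leq(r_i-y)\,u(x_i,v_j)+r_j,
\]
and so $u(v_i,v_j)\leq u(x_i,v_j)+\varepsilon$. Since $v_j$ stays put with probability at least $1-\varepsilon$ and $u(w,v_j)=0$, it follows that
\begin{equation}\label{eq:rec}
u(v_i,v_j)\leq\eta\sum_{l:\,(i,l)\in H}u(v_l,v_j)+2\varepsilon\qquad\text{for }i<j.
\end{equation}
By symmetry of $u$, this yields $u(v_l,v_j)\leq n\eta+2\varepsilon$ for all $l\neq j$. We substitute this bound into \eqref{eq:rec}. For $i<j$, we find that $u(v_i,v_j)$ is at most $\eta+n^2\eta^2+O(\varepsilon)$ if $(i,j)\in H$, and at most $n^2\eta^2+O(\varepsilon)$ otherwise. Summing over all $i<j$ gives
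\[
U(\sigma)\leq\eta F+\tbinom n2n^2\eta^2+O(\varepsilon)\leq\eta\,(F+\tfrac12)+O(\varepsilon).
\]
This proves \eqref{eq:fas}.
\end{proof}

\end{document}
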